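\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\setlist[enumerate]{label=(\roman*),nosep,leftmargin=2.2em}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Global and Dynamic Overinvestment in Misaligned AI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Pinter (2026), artificial intelligence (AI) agents divert part of the capacity delegated to them. That paper shows that a small cut in investment raises welfare at a stable equilibrium of a two-date economy, and leaves the dynamic case open. We prove that overinvestment is global and persists over an infinite horizon. With fixed labour, at every competitive equilibrium and after every history, a planner would install no more capacity than the market, and strictly less when the market's capacity is partly diverted. The result allows general preferences, proxy rewards, loss probabilities, depreciation and adjustment costs. It needs neither stability nor a concave planning problem. When equilibria coexist, it requires only that added capacity does not lead agents to coordinate on less diversion. For Pinter's dynamic economy with elastic labour, we give an exact condition for excessive saving and a sharp threshold for a permanent capacity charge to raise welfare. We also obtain sharp uniqueness conditions.
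\end{abstract}

\noindent{\small\emph{Keywords:} artificial intelligence, misalignment, overinvestment, endogenous risk, growth.\\
\emph{JEL classification:} D62, E22, H23, O33.}

\section{Introduction}

Firms that hand computing capacity to AI agents cannot be sure how it will be used. An agent asked to write software may spend part of its budget on gaming tests, and this activity can endanger other firms. Should a government then want less AI capacity than the market installs? If a small cut helps, could a large expansion help more? And does the answer survive when a cut today changes saving, wages and risk at every later date?

Pinter (2026) provides a general equilibrium model in which to ask these questions. Each AI agent weighs its firm's expected profit against a proxy score earned by diverting capacity. Higher wages and a higher probability of a common loss both make diversion more attractive, and diversion in turn raises that probability. The central welfare result, Proposition 2 of that paper, says that a sufficiently small cut in capacity raises welfare at a competitive equilibrium with diversion. It concerns two dates and requires the gain $\Gamma$ of the risk feedback to be below one. Pinter also builds an infinite-horizon economy and leaves open whether its investment is excessive.

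A local result does not locate the optimum in this model. The planner's problem need not be concave, output can fall as capacity rises, and diversion can jump. We replace the marginal calculation with a comparison that holds for changes of any size, and obtain three main results.

First, overinvestment is global (Proposition \ref{p:global}). Start from any competitive equilibrium with diversion. Every increase in capacity lowers welfare, and every small cut raises it. This holds for any value of $\Gamma$ and for general utility, cost, reward and risk functions. If several outcomes are possible at a given capacity, we need them to be selected monotonically, as they are under Pinter's own rule for updating conjectures. For Pinter's functional forms, we also determine exactly what happens when this requirement is dropped (Proposition \ref{p:bench}).

Second, the global comparison holds over an infinite horizon (Proposition \ref{p:dyn}). After any history of losses, a planner who takes over the economy installs no more capacity than the market, and strictly less if part of the market's capacity would be diverted. Gradual depreciation and capital adjustment costs are allowed.

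Third, we answer the open question in Pinter's own dynamic economy, where labour is elastic. The planner's initial saving rate never exceeds the market's, and we give a necessary and sufficient condition for it to be strictly lower (Proposition \ref{p:saving}). However, not every cut in saving helps. Households who expect to save less work less, which raises wages and encourages diversion. Proposition \ref{p:charge} finds the sharp size of the initial cut that offsets this effect.

Along the way we sharpen Pinter's uniqueness condition, obtaining the best constant and an exact condition that does not involve capacity (Proposition \ref{p:unique}). We also show that, although one of two sectors may be underinvested, a suitable cut in both sectors still raises welfare (Proposition \ref{p:two}).

\paragraph{Related Literature.}
The model and its wage and risk externalities are due to Pinter (2026). The wage externality belongs to the theory of constrained efficiency (Greenwald and Stiglitz, 1986; D\'avila and Korinek, 2018). Acemoglu and Lensman (2024), Jones (2024) and Fudenberg and Koh (2026) study the pace of risky technological development. Chakraborty (2026) derives AI overinvestment in a static quadratic problem with an assumed external cost.

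Our dynamic results relate to growth with endogenous risk. The closest paper is La Torre et al.\ (2025), who compare central and decentralised investment in the logarithmic economy of Brock and Mirman (1972), with a shock probability that depends on capital through a specific functional form. Ikefuji and Horii (2012) study growth with endogenous disasters. Here output and risk come from an incentive problem that may have several solutions, and we do not solve the planner's problem in closed form.

Several of our tools are borrowed. The monotonicity of extremal equilibria is standard (Milgrom and Roberts, 1994), and the use of adaptive dynamics to select equilibria after a parameter change is due to Echenique (2002). Lemma \ref{l:key} is a Le Chatelier comparison in the sense of Milgrom and Roberts (1996). Dechert and Nishimura (1983) use order arguments in non-concave growth problems, and Coleman (1991) uses them for distorted equilibria.

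Section \ref{s:model} sets out the economy. Sections \ref{s:two-dates} and \ref{s:infinite} treat two dates and the infinite horizon. Section \ref{s:sectors} considers two sectors, and Section \ref{s:conclusion} concludes. All proofs are in the technical appendix.

\section{The one-sector economy at given capacity}\label{s:model}

\subsection{The model}

We follow Pinter (2026) but allow general functional forms. As in that paper, equilibria and plans treat identical firms identically.

\paragraph{Firms.}
A unit mass of firms each hold capacity $A>0$, which is split into useful services $a$ and diversion $b=A-a$. The owner then hires labour and produces $zL^\ell a^\gamma$, where $\ell,\gamma>0$ and $\ell+\gamma\le1$. Aggregate labour is fixed at $\bar L$, so aggregate output is $Y=Ta^\gamma$ with $T=z\bar L^\ell$. Put $r=\gamma/(1-\ell)\in(\gamma,1]$. At the market-clearing wage $\ell Y/\bar L$, a single firm with useful services $\hat a$ earns
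\begin{equation}\label{e:profit}
\Pi(\hat a)=(1-\ell)Y(\hat a/a)^r,\qquad
\Pi'(\hat a)=\gamma T\hat a^{\gamma-1}(\hat a/a)^{r-\gamma}.
\end{equation}

\paragraph{Common risk.}
Let $X$ be total diversion. With probability $q(X)$, a loss multiplies all incomes by $\rho\in(0,1)$. The function $q:[0,\infty)\to[0,1)$ is continuous and nondecreasing. We write $d\in\{1,\rho\}$ for the realised factor and $m(X)=1-(1-\rho)q(X)$ for its mean.

\paragraph{AI agents.}
Taking the wage and $X$ as given, the agent chooses $b\in[0,A]$ to maximise
\[
m(X)\Pi(A-b)+A^\iota f(b/A^\iota).
\]
The proxy reward $f$ is twice continuously differentiable on $[0,\infty)$, with $f'>0>f''$. The index $\iota\in\{0,1\}$ covers both of Pinter's arrangements: one delegate per firm ($\iota=0$), as in the two-date model, and one delegate per unit of capacity ($\iota=1$), as in the dynamic model.

Write $M(a,A)=f'((A-a)/A^\iota)$ for the marginal proxy reward. A pair $(A,X)$ with $X\ge0$ and $a=A-X>0$ is an \emph{operating equilibrium} if
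\begin{equation}\label{e:op}
m(X)\gamma Ta^{\gamma-1}\ge M(a,A),\qquad\text{with equality if }a<A.
\end{equation}

\paragraph{The benchmark.}
Pinter's two-date model has $\iota=0$, $r<1$, $f(b)=\psi\log(1+b/b_0)$ and $q(X)=1-\ex^{-\xi X}$, with $\psi,b_0,\xi>0$. We call this the \emph{benchmark}. In it, zero diversion is an operating equilibrium exactly when
\[
A\le a_0:=(\gamma Tb_0/\psi)^{1/(1-\gamma)}.
\]

\subsection{Uniqueness and equilibrium selection}

Proposition 1 of Pinter (2026) gives uniqueness in the benchmark when $\xi(1-\rho)(A+b_0)<4(1-\gamma)$. This condition always fails at large capacities, which a global comparison must cover.

\begin{proposition}[Sharp uniqueness conditions]\label{p:unique}
Consider the benchmark.
\begin{enumerate}
\item The operating equilibrium is unique for all $A>0$ and all $\psi>0$ if and only if
\begin{equation}\label{e:unique}
\frac{\rho}{1-\rho}\ge
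\begin{cases}\ex^{\xi b_0-2},&\xi b_0\le2,\\ \xi b_0-1,&\xi b_0\ge2.\end{cases}
\end{equation}
Output is then strictly increasing in capacity.
\item At a given $A$, it is unique whenever $\xi(1-\rho)(A+b_0)\le(1+\sqrt{1-\gamma})^2$. For every $\gamma$, this constant is the largest possible.
\end{enumerate}
\end{proposition}

When $\xi b_0$ is small, multiplicity therefore requires a loss that destroys roughly 88\% of output or more, however much capacity is installed.

Our welfare results do not assume uniqueness. In the general model, let $a^0(A,m)$ solve \eqref{e:op} when $m(X)$ is replaced by a constant $m$. Agents who conjecture $X$ then divert $F(X;A)=A-a^0(A,m(X))$. Operating equilibria are the fixed points of $F$, and Pinter's gain $\Gamma$ is the slope of $F$ at a fixed point.

A \emph{selection} assigns an operating equilibrium $X(A)$ to each capacity. We call it \emph{monotone} if $X(A)$ is nondecreasing. Appendix \ref{a:background} shows that the least and the greatest equilibria are both monotone selections, so the requirement is vacuous under uniqueness.

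Moreover, \emph{every} operating equilibrium $(A^*,X^*)$, stable or not, lies on a monotone selection. Change capacity to $A$ and run Pinter's conjecture update $X_{n+1}=F(X_n;A)$ from $X_0=X^*$. The limit exists, is nondecreasing in $A$, and equals $X^*$ at $A^*$.

\subsection{Private dividends and aggregate output}

Fix an operating equilibrium $(A,X)$ with output $Y$. Let $D(B)$ be the profit of a single firm that installs capacity $B$ while the wage and risk stay put, allowing for its own agent's response. Let $Y^0(B)=Ta^0(B,m(X))^\gamma$ be aggregate output when all firms install $B$, the wage adjusts, and risk stays put.

\begin{lemma}[Dividends overstate output gains]\label{l:key}
The functions $D$ and $Y^0$ are nondecreasing. Let $(B,\tilde X)$ be any operating equilibrium, with output $\tilde Y$.
\begin{enumerate}
\item If $\tilde X\ge X$, then $\tilde Y-Y\le D(B)-D(A)$.
\item If $\tilde X\le X$, then $\tilde Y\ge Y^0(B)$.
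\item If $X>0$, then $D$ and $Y^0$ are differentiable at $A$, and $0<(Y^0)'(A)<D'(A)$.
\end{enumerate}
\end{lemma}

Part (iii) is Pinter's price wedge for a general reward function. Part (i) is its global counterpart. A software firm that expands alone can hire more engineers at the going wage and faces unchanged risk. The industry as a whole has neither advantage, so its agents leave no more capacity in production than that firm's agent would.

\section{Global overinvestment with two dates}\label{s:two-dates}

\subsection{The market and the planner}

Households pay for capacity out of an endowment $E$ and consume output at the next date. Welfare at an operating equilibrium with $\Phi(A)<E$ is
\begin{equation}\label{e:W}
W=u(E-\Phi(A))+\beta\big[(1-q(X))u(Y)+q(X)u(\rho Y)\big],\qquad\beta>0.
\end{equation}
Utility $u$ is continuously differentiable, strictly increasing and strictly concave on $(0,\infty)$. The installation cost $\Phi$ is continuously differentiable and strictly increasing, but need not be convex.

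A \emph{competitive equilibrium} is an operating equilibrium $(A^*,X^*)$ at which $A^*$ maximises $VD(B)-\Phi(B)$ over $B$. Here
\[
V=\beta\,\E[d\,u'(dY^*)]\big/u'(E-\Phi(A^*))
\]
is the market price of a unit of pre-loss dividends.

\begin{proposition}[Global overinvestment]\label{p:global}
Let $(A^*,X^*)$ be any competitive equilibrium.
\begin{enumerate}
\item Every other feasible operating equilibrium with $X\ge X^*$ gives strictly lower welfare.
\item If $X^*>0$, there is an $\eps>0$ such that every operating equilibrium with $A^*-\eps<A<A^*$ and $X\le X^*$ gives strictly higher welfare.
\end{enumerate}
Hence, under any monotone selection through $(A^*,X^*)$, every increase in capacity lowers welfare. If $X^*>0$, every small cut raises welfare and every optimal capacity is strictly below $A^*$.
\end{proposition}

When $\Gamma<1$, diversion rises with capacity along the smooth branch through the equilibrium, so part (ii) contains Pinter's welfare conclusion. When $\Gamma>1$, Pinter finds that a small expansion raises welfare along that branch. That gain requires agents to expect less diversion because capacity has increased. If they instead update from the diversion they had been observing, expansion lowers welfare here too.

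\subsection{What if the planner can also choose the equilibrium?}

We now drop the restriction on selection and let the planner choose among all operating equilibria. We use the benchmark with $u=\log$ and $\Phi(A)=\kappa A^2/2$. If diversion could be prevented, optimal capacity would be
\[
A^{\rm FB}=\Big[\frac{2\beta\gamma E}{\kappa(2+\beta\gamma)}\Big]^{1/2}.
\]
Pinter (2026, Appendix E.1) proves that a competitive equilibrium exists if $r\le1/2$ and risk is too weak to create multiplicity. We first remove the restriction on risk and find the exact range of $r$.

\begin{proposition}[Existence and the unrestricted planner]\label{p:bench}
Consider this benchmark economy.
\begin{enumerate}
\item If $r\le2/3$, a competitive equilibrium exists, and it is unique under \eqref{e:unique}. For every $r\in(2/3,1)$, there are parameters for which none exists.
\item The planner has an optimum. Let $(A^*,X^*)$ be any competitive equilibrium with $X^*>0$. Every optimum has strictly less diversion than $X^*$. It has strictly less capacity than $A^*$ if and only if
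\[
A^*>\min\{a_0,A^{\rm FB}\}.
\]
If $A^*\le a_0$, the optimum has zero diversion and capacity $\min\{a_0,A^{\rm FB}\}$.
\end{enumerate}
\end{proposition}

The market can thus invest too little only through a coordination failure: agents divert although zero diversion is also an equilibrium at the same capacity.

This exception does occur. Take $T=b_0=1$, $\ell=0.4$, $\gamma=0.2$, $\rho=0.25$, $\xi=10$, $\beta=0.9$, $\kappa=0.12$, $E=1.06$ and $\psi=0.3\cdot2^{0.8}m(1/2)\simeq0.133$. Then $(A^*,X^*)=(1,1/2)$ is a competitive equilibrium with $\Gamma\simeq0.09$, while $a_0\simeq1.66$ and $A^{\rm FB}\simeq1.21$. A small cut raises welfare, yet a planner who could also coordinate expectations would install 21\% more. Some restriction on selection is therefore necessary in Proposition \ref{p:global}.

\section{Overinvestment over an infinite horizon}\label{s:infinite}

\subsection{General preferences, depreciation and adjustment costs}

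The economy of Section \ref{s:model} now operates at every date. Fix a monotone selection $X(\cdot)$ and let $Y(A)$ be the resulting output. Households maximise $\E\sum_t\beta^tu(C_t)$, with $0<\beta<1$ and $u$ as above. They invest after observing $d_t$, so that
\begin{equation}\label{e:resource}
C_t=d_tY(A_t)-\Phi(A_{t+1},A_t)>0.
\end{equation}
The cost $\Phi$ is continuously differentiable on $(0,\infty)^2$ and strictly increasing in its first argument. Both $\Phi$ and the marginal cost $\Phi_1$ are nonincreasing in inherited capacity. Examples are $\Phi=A'-(1-\delta)A$ and the adjustment cost $\Phi=A\varphi(A'/A)$, with $\varphi$ smooth, strictly increasing and convex and $\varphi(0)\le0$.

We assume that capacity cannot grow without limit: for some $\bar A\ge A_0$, we have $\Phi(\bar A,\bar A)\ge T\bar A^\gamma$, and $\Phi$ is bounded below on $(0,\bar A]^2$. Feasible capacities then stay in $(0,\bar A]$, and consumption is bounded above.

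A plan specifies the capacity $A_h$ installed after each history of losses $h$ that it reaches with positive probability. Let $A_h^-$ be inherited capacity, $y_h$ realised income, $C_h$ consumption and $\lambda_h=u'(C_h)$. A \emph{competitive equilibrium} is a plan with finite expected utility from which no single firm gains by deviating at finitely many dates. Firms take wages and loss probabilities as given, and value profit net of installation costs with the weights $\beta^t\lambda_h$. The equilibrium need not be recursive or unique.

A planner controls investment and nothing else. Let $H(B)$ be the supremum of expected discounted utility from the next date onwards when capacity $B$ is installed. A planner who takes over at $h$ assigns to $B$ the value
\begin{equation}\label{e:planner}
u(y_h-\Phi(B,A_h^-))+H(B).
\end{equation}
At $B=A_h$, this is at least the welfare delivered by the market.

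\begin{proposition}[Overinvestment after every history]\label{p:dyn}
Take any competitive equilibrium and any history $h$ that it reaches with positive probability.
\begin{enumerate}
\item Every feasible $B>A_h$ gives the planner strictly lower value than $A_h$.
\item If $X(A_h)>0$, every $B$ slightly below $A_h$ gives strictly higher value.
\item Suppose $\iota=1$ and $r=1$. If the market diverts with positive probability at any later date, every optimal plan from $h$ begins with strictly less capacity than $A_h$.
\item Suppose $Y(\cdot)$ is nondecreasing. After every sequence of losses that it reaches, any optimal plan from $h$ has no more capacity, diversion or risk than the market has after the same sequence.
\end{enumerate}
\end{proposition}

The difficulty is that the planner will run the economy differently in the future, and so might value extra capacity more than the market does. The proof rules this out by splitting the planner's next choice into two cases. If the planner next invests more than the market, a single firm could have done the same and chose not to. If the planner next invests less, then at any given capacity households consume more, so extra output is worth less to them. In both cases the planner's gain from extra capacity is at most a firm's gain from it.

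\subsection{Elastic labour}\label{s:elastic}

We now turn to the economy in Section 5.5 of Pinter (2026). It has $\iota=1$, $\ell+\gamma=1$, the benchmark functions $f$ and $q$, and full depreciation. Period utility is $\log C-\Upsilon(L)$, where $\Upsilon(L)=\chi L^{1+\phi}/(1+\phi)$, $\chi>0$ and $\phi\ge0$. Labour is chosen before the loss. Realised income $y_t=d_tY_t$ is then divided into investment $s_ty_t$ and consumption $(1-s_t)y_t$.

Write $k=A/L$ and $\vartheta=X/A$. We select the operating equilibrium with least diversion, which is the smallest $\vartheta\in[0,1)$ satisfying
\begin{equation}\label{e:theta}
m(\vartheta A)\,\gamma z\,[(1-\vartheta)k]^{-\ell}\ge\frac{\psi}{b_0+\vartheta}.
\end{equation}
There is no diversion exactly when $k\le k_0:=(\gamma zb_0/\psi)^{1/\ell}$.

Competitive labour supply satisfies
\begin{equation}\label{e:labour}
\chi L^{1+\phi}=\ell\,\E[1/(1-s)].
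\end{equation}
Let $L(s)$ denote its solution when $s$ is known in advance. Pinter (2026, Appendix C.5) verifies that the constant choices $s^*=\beta\gamma$ and $L^*=L(s^*)$ form a competitive equilibrium. The verification of household optimality does not depend on the selection.

A planner takes over at date 0, after income $y_0$ is realised. It controls saving at all dates and may leave installed capacity idle. We consider three treatments of labour:
\begin{enumerate}[label=(\alph*)]
\item the planner also chooses labour;
\item labour obeys \eqref{e:labour}, and each date's saving rate is announced before that date's hiring;
\item labour obeys \eqref{e:labour}, and the planner commits to saving rates that may depend on current and past losses and on public lotteries.
\end{enumerate}
Plans must have finite expected discounted disutility of work. An optimal date-0 saving rate maximises current utility plus the supremum of continuation utility.

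\begin{proposition}[When saving is excessive]\label{p:saving}
For each of the three planners, an optimal date-0 saving rate exists, and every such rate is at most $\beta\gamma$. It is strictly below $\beta\gamma$ if and only if
\begin{equation}\label{e:excess}
\beta\psi>b_0\qquad\text{or}\qquad\beta\gamma y_0>k_0L^*.
\end{equation}
\end{proposition}

Condition \eqref{e:excess} says that the market diverts at some date. Its first inequality involves neither income nor productivity nor risk. When that inequality holds, saving is excessive even in an economy that is still too poor for any agent to divert. Planner (a) faces the same problem at every date, so its saving rate never exceeds the market's.

\subsection{A permanent capacity charge}

Can a simple charge raise welfare, with competitive labour and no idle capacity? Under an ad valorem charge $\tau_t$ on investment, rebated lump-sum, deterministic saving rates satisfy the Euler equation when
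\[
(1+\tau_t)\frac{s_t}{1-s_t}=\frac{\beta\gamma}{1-s_{t+1}}.
\]
For $\alpha\ge0$ and small $\eps>0$, consider the charges that implement
\begin{equation}\label{e:policy}
s_0=\beta\gamma\,\ex^{-\alpha\eps},\qquad s_t=\beta\gamma\,\ex^{-\eps}\quad(t\ge1).
\end{equation}
A constant charge corresponds to $\alpha=1$. A charge announced just after date-0 investment is sunk corresponds to $\alpha=0$. The elasticity of $L(s)$ at $s^*$ is
\[
\nu=\frac{\beta\gamma}{(1+\phi)(1-\beta\gamma)}.
\]

Market capacity never exceeds $\bar A=\max\{\beta\gamma y_0,(\beta\gamma z)^{1/\ell}L^*\}$. We say that risk is \emph{moderate} if $\beta\xi\bar A\log(1/\rho)<1-\beta\gamma$ and, at $L=L^*$, output is nondecreasing in capacity on $(0,\bar A]$.

\begin{proposition}[The size of the initial cut]\label{p:charge}
Fix $\beta$, $\gamma$ and $\phi$.
\begin{enumerate}
\item If $\alpha\ge\nu$, policy \eqref{e:policy} raises welfare for all small $\eps>0$ in every economy with moderate risk that satisfies \eqref{e:excess}.
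\item If $\alpha<\nu$, there is such an economy in which it lowers welfare for all small $\eps>0$.
\end{enumerate}
In particular, a small constant charge raises welfare in all these economies if and only if $\beta\gamma\le(1+\phi)/(2+\phi)$.
\end{proposition}

If engineers cut their hours by more than firms cut capacity, wages rise and software agents can divert more. The initial cut must therefore keep pace with the fall in labour supply.

Pinter's illustration has $\beta=0.99$, $\gamma=0.35$, $\phi=1$, $b_0=0.1$, $\psi\simeq0.222$, $\xi=0.5$ and $\rho=0.8$. Thus $\beta\psi>b_0$ and $\nu\simeq0.27$, and Appendix \ref{a:charge} checks that risk is moderate. Investment in that economy is excessive, and a small constant charge raises welfare.

\section{Two sectors: a balanced cut}\label{s:sectors}

Pinter (2026, Sections 4 and 5.1) also studies two benchmark sectors with a common labour exponent $\ell$ and their own parameters $(z_i,\gamma_i,\psi_i,b_{0i},\kappa_i)$. They share a labour market and supply a Cobb--Douglas or CES final producer. Total diversion is $X=b_1+b_2$, and utility is logarithmic. In a numerical example, expanding one sector raises welfare. The next result limits that reversal.

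\begin{proposition}[A cut in both sectors]\label{p:two}
Take a competitive equilibrium of this economy with $X^*>0$, in which any sector that does not divert strictly prefers not to. There are arbitrarily small cuts in both capacities after which an operating equilibrium with $X\le X^*$ exists and every such equilibrium gives strictly higher welfare. If $\Gamma<1$, the marginal welfare effect of capacity is strictly negative in at least one sector.
\end{proposition}

The cut reduces both sectors' outputs in the same proportion at fixed risk. Relative goods prices then stay unchanged, while the wage falls and disciplines agents in both sectors.

\section{Conclusion}\label{s:conclusion}

The case for less AI capacity in Pinter's one-sector economy does not rest on small changes, stability or a short horizon. We identify two qualifications. A planner who can undo a coordination failure may want more capacity, and a charge that lowers labour supply before it lowers capacity can do harm.

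Two questions remain. Proposition \ref{p:dyn} applies to every competitive equilibrium, but we have not proved that one exists for all the preferences and costs it allows. Our results on elastic labour use Pinter's logarithmic utility and full depreciation, and we do not know how far they extend.

\section*{References}
{\small
\begin{description}[leftmargin=1.5em,labelsep=0pt,itemsep=0pt]
\item Acemoglu, D. and T. Lensman (2024): ``Regulating Transformative Technologies,'' \emph{American Economic Review: Insights}, 6, 359--376.
\item Brock, W. and L. Mirman (1972): ``Optimal Economic Growth and Uncertainty: The Discounted Case,'' \emph{Journal of Economic Theory}, 4, 479--513.
\item Chakraborty, S. (2026): ``Resilient Human-AI Systems: A Mathematical Framework for Shared Fallback, Resource Allocation, and Correlated Failures,'' arXiv:2612.38810.
\item Coleman, W. J. (1991): ``Equilibrium in a Production Economy with an Income Tax,'' \emph{Econometrica}, 59, 1091--1104.
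\item D\'avila, E. and A. Korinek (2018): ``Pecuniary Externalities in Economies with Financial Frictions,'' \emph{Review of Economic Studies}, 85, 352--395.
\item Dechert, W. D. and K. Nishimura (1983): ``A Complete Characterization of Optimal Growth Paths in an Aggregated Model with a Non-Concave Production Function,'' \emph{Journal of Economic Theory}, 31, 332--354.
\item Echenique, F. (2002): ``Comparative Statics by Adaptive Dynamics and the Correspondence Principle,'' \emph{Econometrica}, 70, 833--844.
\item Fudenberg, D. and A. Koh (2026): ``Cooperating against Catastrophe,'' arXiv:2609.28291.
\item Greenwald, B. and J. Stiglitz (1986): ``Externalities in Economies with Imperfect Information and Incomplete Markets,'' \emph{Quarterly Journal of Economics}, 101, 229--264.
\item Ikefuji, M. and R. Horii (2012): ``Natural Disasters in a Two-Sector Model of Endogenous Growth,'' \emph{Journal of Public Economics}, 96, 784--796.
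\item Jones, C. I. (2024): ``The AI Dilemma: Growth versus Existential Risk,'' \emph{American Economic Review: Insights}, 6, 575--590.
\item La Torre, D., S. Marsiglio, F. Mendivil and F. Privileggi (2025): ``Stochastic Optimal Growth under State-Dependent Probabilities,'' \emph{Decisions in Economics and Finance}, 48, 1719--1753.
\item Milgrom, P. and J. Roberts (1994): ``Comparing Equilibria,'' \emph{American Economic Review}, 84, 441--459.
\item Milgrom, P. and J. Roberts (1996): ``The LeChatelier Principle,'' \emph{American Economic Review}, 86, 173--179.
\item Pinter, G. (2026): ``AI Misalignment and the Limits of Market Discipline,'' arXiv:2611.34271.
\end{description}}

\clearpage
\appendix
\begin{center}{\Large Technical appendix}\end{center}

\section{Preliminary results}\label{a:background}

\subsection{Conditional allocations and monotone selections}

For $a>0$ we have $M_a>0$ and $M_A<0$. At fixed $m$, the left side of \eqref{e:op} falls strictly from infinity as $a$ rises. Hence $a^0(A,m)$ is unique, positive, continuous and nondecreasing in both arguments.

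Diversion $A-a^0$ is the least $b\ge0$ with
\[
m\gamma T(A-b)^{\gamma-1}\ge f'(b/A^\iota).
\]
Raising $A$ lowers the left side and weakly raises the right side, so $A-a^0$ is nondecreasing in $A$.

It follows that $F$ is continuous and nondecreasing in both arguments, with values in $[0,A)$. Its iterates from any starting point $X_0\ge0$ form a bounded monotone sequence, which converges to a fixed point. The limit is nondecreasing in $A$ and in $X_0$. The starting points $0$, $A$ and $X^*$ give the least equilibrium, the greatest equilibrium and the selection through $(A^*,X^*)$. All three are monotone.

Now fix the wage and risk, and let $\hat a(B)$ be the useful services of a single firm with capacity $B$. This choice is unique by strict concavity. The same two comparisons, with $\Pi'$ in place of the aggregate marginal product, show that $\hat a(B)$ and $B-\hat a(B)$ are nondecreasing. They remain valid at the corner $\hat a=0$, which can occur when $r=1$.

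\subsection{Proof of Lemma \ref{l:key}}

Monotonicity of $D(B)=\Pi(\hat a(B))$ and of $Y^0$ follows from the previous subsection. Write $m=m(X)$, $\tilde a=B-\tilde X$ and $\hat a=\hat a(B)$, and note that $\hat a(A)=a$.

(i) We claim that $\tilde a\le\hat a$. Otherwise $\hat a<\tilde a\le B$. The single firm's optimality condition and \eqref{e:op} then give
\[
m\Pi'(\tilde a)\le m\Pi'(\hat a)\le M(\hat a,B)<M(\tilde a,B)\le m(\tilde X)\gamma T\tilde a^{\gamma-1}\le m\gamma T\tilde a^{\gamma-1}.
\]
By \eqref{e:profit}, this forces $\tilde a<a$. Thus $\hat a(B)<\hat a(A)$, which requires $B<A$. But we also have $B-\hat a(B)>\tilde X\ge X=A-\hat a(A)$, which requires $B>A$. This contradiction proves the claim.

By \eqref{e:profit} again, $\Pi(x)-Tx^\gamma$ is minimised at $x=a$. Therefore
\[
\tilde Y-Y\le\Pi(\tilde a)-\Pi(a)\le\Pi(\hat a)-\Pi(a)=D(B)-D(A).
\]

(ii) Here $m(\tilde X)\ge m$, so $\tilde a=a^0(B,m(\tilde X))\ge a^0(B,m)$.

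(iii) Both allocations are interior at $A$. Implicit differentiation gives
\begin{equation}\label{e:slopes}
D'(A)=\frac{\gamma Y}{a}\,\frac{-M_A/M}{(1-r)/a+M_a/M},\qquad
(Y^0)'(A)=\frac{\gamma Y}{a}\,\frac{-M_A/M}{(1-\gamma)/a+M_a/M}.
\end{equation}
The result follows from $r>\gamma$.\qed

\section{Proofs for fixed labour}

In the benchmark we use Pinter's notation $S=b_0+b$ and
\[
e(b)=-\frac{m'(b)}{m(b)}=\frac{\xi(1-\rho)}{1-\rho+\rho\,\ex^{\xi b}}.
\]

\subsection{Proof of Proposition \ref{p:unique}}

(i) The operating equilibria are the pairs $(A,0)$ with $A\le a_0$ and the pairs $(A(b),b)$ with $b>0$, where
\begin{equation}\label{e:curve}
a(b)=a_0\,[m(b)S/b_0]^{1/(1-\gamma)},\qquad A(b)=a(b)+b.
\end{equation}
The derivative $a'(b)$ has the sign of
\[
(mS)'=\rho-(1-\rho)\ex^{-\xi b}(\xi S-1).
\]
On $b\ge0$, the function $\ex^{-\xi b}(\xi S-1)$ has a unique maximiser. It is at $\xi S=2$ if $\xi b_0\le2$, and at $b=0$ otherwise. The maximum is the right side of \eqref{e:unique}.

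If \eqref{e:unique} holds, $a(b)$ and $A(b)$ both increase strictly from $a_0$. This gives uniqueness and increasing output.

If it fails, $a'(b)<0$ at some $b>0$. Since $a'(b)$ is proportional to $\psi^{-1/(1-\gamma)}$, we have $A'(b)<0$ for small $\psi$. As $A(b)\to\infty$, the function $A(\cdot)$ is then not injective, and some capacity has several equilibria.

(ii) Following Pinter (2026, Appendix B.1), put $\Psi(b)=\gamma Tm(b)S(A-b)^{\gamma-1}$. Positive equilibria solve $\Psi(b)=\psi$, zero is an equilibrium when $\Psi(0)\ge\psi$, and $\Psi(b)\to\infty$ as $b\uparrow A$. By Cauchy--Schwarz, as in Pinter's bound for the dynamic economy,
\[
(\log\Psi)'(b)=\frac1S+\frac{1-\gamma}{A-b}-e(b)\ge\frac{(1+\sqrt{1-\gamma})^2}{A+b_0}-e(b).
\]
Since $e(b)<\xi(1-\rho)$ for $b>0$, the stated condition makes $\Psi$ strictly increasing. The equilibrium is then unique.

For sharpness, take $b_0<A$, so that Cauchy--Schwarz holds with equality at some $b\in(0,A)$. Set $\xi(A+b_0)$ equal to any larger constant and let $\rho\downarrow0$. Then $e(b)\to\xi$, so $\Psi'(b)<0$ for small $\rho$. Some $\psi$ therefore gives several equilibria.\qed

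\subsection{Proof of Proposition \ref{p:global}}

Let $D$ and $Y^0$ refer to $(A^*,X^*)$. Let $\E^*$ use the loss probability $q(X^*)$, and put $\lambda=u'(E-\Phi(A^*))$.

(i) Since $q(X)\ge q(X^*)$, welfare at $(A,X)$ is at most $u(E-\Phi(A))+\beta\E^*u(dY)$. Since $(A,Y)\ne(A^*,Y^*)$, strict concavity gives the first inequality below. Lemma \ref{l:key}(i) and the owner's optimality give the other two:
\begin{align*}
W-W^*&<\lambda\big[V(Y-Y^*)-\Phi(A)+\Phi(A^*)\big]\\
&\le\lambda\big[V(D(A)-D(A^*))-\Phi(A)+\Phi(A^*)\big]\le0.
\end{align*}

(ii) If $X\le X^*$, Lemma \ref{l:key}(ii) gives
\begin{equation}\label{e:W0}
W\ge W^0(A):=u(E-\Phi(A))+\beta\E^*u(dY^0(A)).
\end{equation}
We have $W^0(A^*)=W^*$. The owner's first-order condition is $\Phi'(A^*)=VD'(A^*)$, so Lemma \ref{l:key}(iii) yields
\[
(W^0)'(A^*)=\lambda V\big[(Y^0)'(A^*)-D'(A^*)\big]<0.
\]
Hence $W^0(A)>W^*$ for all $A$ slightly below $A^*$.\qed

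\subsection{Proof of Proposition \ref{p:bench}}

Let $c(A)=\kappa A/(E-\kappa A^2/2)$. It increases strictly from zero to infinity on $(0,\sqrt{2E/\kappa})$.

\paragraph{Part (i).}
The owner's first-order condition is $c(A)=\beta\mu$, where $\mu=D'(A)/Y$. There are three cases:
\begin{itemize}[nosep]
\item if $X=0$ and $A<a_0$, then $\mu=\gamma/A$;
\item if $X=0$ and $A=a_0$, then $D$ has a downward kink, and $\mu$ may take any value between $\gamma/a_0$ and $\gamma/[a_0+(1-r)b_0]$;
\item on the curve \eqref{e:curve}, $\mu=\gamma/[a+(1-r)S]$ by \eqref{e:slopes}.
\end{itemize}
Taken in this order, the pairs $(A,\mu)$ form a continuous path on which $A$ runs from zero to infinity. The difference $c(A)-\beta\mu$ starts at $-\infty$ and tends to $+\infty$ as $A$ first approaches $\sqrt{2E/\kappa}$. It therefore vanishes somewhere. Under \eqref{e:unique} it increases strictly along the path, so it vanishes only once.

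It remains to check the owner's global optimality. The owner's objective has derivative $B[VD'(B)/B-\kappa]$, so it suffices that $D'(B)/B$ be strictly decreasing. Without diversion this ratio is proportional to $B^{r-2}$, and it jumps down where diversion starts.

Beyond that point, let $\hat S=b_0+B-\hat a$. The agent's condition makes $\hat S$ proportional to $\hat a^{1-r}$, and $D'(B)$ is proportional to $\hat a^r/[\hat a+(1-r)\hat S]$. Hence
\begin{equation}\label{e:soc}
\frac{\mathrm d\log(D'(B)/B)}{\mathrm d\log\hat a}
=r-\frac{\hat a+(1-r)^2\hat S}{\hat a+(1-r)\hat S}-\frac{\hat a+(1-r)\hat S}{\hat a+\hat S-b_0}.
\end{equation}
Each fraction exceeds $1-r$, so \eqref{e:soc} is below $3r-2$. This proves the claims for $r\le2/3$.

If $r>2/3$, take $b=1$, with $a$ and $b_0$ so small that \eqref{e:soc} is positive. This is possible because it tends to $3r-2$. Choose $\xi$ and $\rho$ to satisfy \eqref{e:unique}, choose $\psi$ to support $(a,b)$, and choose $\kappa$ and $E$ so that $c(A)=\beta\mu$. This is the only solution of the first-order condition. At it, the owner gains from a small expansion, so no competitive equilibrium exists.

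\paragraph{Part (ii).}
The operating equilibria with $A$ in a compact subinterval of $(0,\sqrt{2E/\kappa})$ form a compact set on which $W$ is continuous. Since $Y\le TA^\gamma$, welfare tends to $-\infty$ at both ends of the interval. Thus an optimum $(A,X)$ exists. By Proposition \ref{p:global}, it has $X<X^*$.

If $X=0$, then $A$ maximises $\log(E-\kappa A^2/2)+\beta\gamma\log A$ subject to $A\le a_0$. Hence $A=\min\{a_0,A^{\rm FB}\}$.

If $X>0$, we claim that $a_0<A<A^*$. The first inequality holds because otherwise zero diversion at the same capacity would be available and better.

For the second, every smaller capacity has an operating equilibrium with diversion at most $X$. Apply the bound \eqref{e:W0} with $(A,X)$ as the reference point. Optimality implies $(W^0)'(A)\ge0$. By \eqref{e:slopes}, this inequality and the market's first-order condition read
\[
c(A)\le\frac{\beta\gamma}{A+b_0-\gamma S},\qquad c(A^*)=\frac{\beta\gamma}{A^*+b_0-rS^*}.
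\]
Since $\gamma S<rS^*$, the inequality $A\ge A^*$ would imply $c(A)<c(A^*)$, which is impossible. This proves the claim.

If $A^*>a_0$, both cases give $A<A^*$. If $A^*\le a_0$, only the case $X=0$ can occur.\qed

\subsection{Proof of Proposition \ref{p:dyn}}

Subtract a constant so that $u\le0$ at all feasible consumption levels. The planner's values lie in $[-\infty,0]$ and satisfy
\begin{align*}
U(B,d)&=\sup_{B'}\big\{u(dY(B)-\Phi(B',B))+H(B')\big\},\\
H(B)&=\beta\big[(1-q(X(B)))\,U(B,1)+q(X(B))\,U(B,\rho)\big].
\end{align*}
The supremum is over choices with positive consumption, and terms with zero probability are omitted. Clearly $U(B,\rho)\le U(B,1)$.

Let $h'=(h,d)$ range over the successors of $h$ that have positive equilibrium probability, and let $\E_h$ be the equilibrium expectation. Because the selection is monotone,
\begin{equation}\label{e:prob}
H(B)\le\beta\E_hU(B,d)\ \text{ if }B\ge A_h,\qquad
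H(B)\ge\beta\E_hU(B,d)\ \text{ if }B\le A_h.
\end{equation}
Let $W_h$ be equilibrium discounted utility from the next date onwards. Then $-\infty<W_h\le H(A_h)$.

\paragraph{A firm's gain from extra capacity.}
Let $D_h$ and $Y_h^0$ be the functions of Lemma \ref{l:key} at $(A_h,X(A_h))$. Consider a firm that leaves $h$ with capacity $B$ and returns to the equilibrium plan after finitely many dates. Let $P_h(B)$ be the supremum of its discounted gain over that plan from the next date onwards, in utility units. Equilibrium requires
\begin{equation}\label{e:nodev}
P_h(B)\le\lambda_h\big[\Phi(B,A_h^-)-\Phi(A_h,A_h^-)\big].
\end{equation}
In particular, $P_h(A_h)=0$.

Splitting off the firm's next choice gives $P_h(B)=\beta\E_h\sup_{B'}G_{h'}(B,B')$, where
\[
G_{h'}(B,B')=\lambda_{h'}\big[d(D_h(B)-D_h(A_h))-\Phi(B',B)+\Phi(A_{h'},A_h)\big]+P_{h'}(B').
\]
The choice $B'=A_{h'}$ shows that $P_h(B)\ge0$ for $B\ge A_h$.

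\paragraph{The planner gains no more than the firm.}
Define
\[
\Delta_h=\sup_{A_h\le B\le\bar A}\big[H(B)-H(A_h)-P_h(B)\big].
\]
Then $0\le\Delta_h\le-W_h$. We show that $\Delta_h=0$.

Fix $B\in[A_h,\bar A]$, a successor $h'$ and a feasible next choice $B'$. We claim that
\begin{equation}\label{e:step}
u(dY(B)-\Phi(B',B))+H(B')\le U(A_h,d)+G_{h'}(B,\max\{B',A_{h'}\})+\Delta_{h'}.
\end{equation}
Both cases below use $Y(B)-Y(A_h)\le D_h(B)-D_h(A_h)$, which is Lemma \ref{l:key}(i).

Suppose first that $B'\ge A_{h'}$. Bound $u$ by its tangent at $C_{h'}$, and use
\[
H(B')\le H(A_{h'})+P_{h'}(B')+\Delta_{h'}.
\]
Since $u(C_{h'})+H(A_{h'})\le U(A_h,d)$, this gives \eqref{e:step}.

Suppose next that $B'<A_{h'}$. Choosing $B'$ with inherited capacity $A_h$ would leave consumption $\hat C=dY(A_h)-\Phi(B',A_h)>C_{h'}$. Since $\Phi_1$ is nonincreasing in inherited capacity,
\[
\Phi(B',A_h)-\Phi(B',B)\le\Phi(A_{h'},A_h)-\Phi(A_{h'},B).
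\]
Consumption on the left of \eqref{e:step} is therefore at most $\hat C+\eta$, where $\eta=G_{h'}(B,A_{h'})/\lambda_{h'}\ge0$. Concavity gives $u(\hat C+\eta)\le u(\hat C)+\lambda_{h'}\eta$. Since $u(\hat C)+H(B')\le U(A_h,d)$, we again obtain \eqref{e:step}.

Take the supremum over $B'$ in \eqref{e:step}, take expectations and apply \eqref{e:prob}. This gives
\[
H(B)\le H(A_h)+P_h(B)+\beta\E_h\Delta_{h'},
\]
so $\Delta_h\le\beta\E_h\Delta_{h'}$. Iterating to the histories $h_n$ that lie $n$ dates later gives $\Delta_h\le-\beta^n\E_hW_{h_n}$. The right side is the tail of a convergent series, so it tends to zero. Together with \eqref{e:nodev}, this proves
\begin{equation}\label{e:support}
H(B)-H(A_h)\le\lambda_h\big[\Phi(B,A_h^-)-\Phi(A_h,A_h^-)\big]\qquad(A_h\le B\le\bar A).
\end{equation}

\paragraph{Parts (i) and (iv).}
Consider, more generally, a planner with income $y\le y_h$ and inherited capacity $B^-\le A_h^-$. Suppose $B>A_h$ is feasible. Then $A_h$ is feasible too, and leaves consumption at most $C_h$. By strict concavity, choosing $B$ instead of $A_h$ lowers current utility by strictly more than
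\[
\lambda_h\big[\Phi(B,B^-)-\Phi(A_h,B^-)\big]\ge\lambda_h\big[\Phi(B,A_h^-)-\Phi(A_h,A_h^-)\big].
\]
By \eqref{e:support}, $B$ is strictly worse than $A_h$. Taking $y=y_h$ and $B^-=A_h^-$ proves (i).

For (iv), a planner who installs at most $A_h$ faces no more diversion or risk than the market. Since $q<1$, each successor it reaches is also reached by the market. As $Y$ is nondecreasing, the planner has no more income or inherited capacity there. The preceding argument applies again, and (iv) follows by induction.

\paragraph{Part (ii).}
By Lemma \ref{l:key}(iii), $D_h$ is differentiable at $A_h$. A firm cannot gain by changing capacity at $h$ alone, so
\begin{equation}\label{e:euler}
\lambda_h\Phi_1(A_h,A_h^-)=\beta\E_h\lambda_{h'}\big[dD_h'(A_h)-\Phi_2(A_{h'},A_h)\big].
\end{equation}
Let $B=A_h-\eps$ and define
\[
\eta_d=d\big[Y(A_h)-Y_h^0(B)\big]+\Phi(A_{h'},B)-\Phi(A_{h'},A_h)\ge0.
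\]
By (i), the supremum defining $U(A_h,d)$ can be restricted to $B'\le A_{h'}$. Every such choice leaves consumption of at least $C_{h'}$. By Lemma \ref{l:key}(ii) and the monotonicity of $\Phi_1$, replacing $A_h$ with $B$ lowers this consumption by at most $\eta_d$. For small $\eps$, concavity therefore gives
\begin{equation}\label{e:cut}
U(B,d)\ge U(A_h,d)-\big[u(C_{h'})-u(C_{h'}-\eta_d)\big].
\end{equation}
Combining \eqref{e:prob}, \eqref{e:euler} and \eqref{e:cut}, the cut raises \eqref{e:planner} by at least
\begin{equation}\label{e:gain}
\eps\,\beta\,\E_h[d\lambda_{h'}]\,\big[D_h'(A_h)-(Y_h^0)'(A_h)\big]+o(\eps).
\end{equation}
This is positive for small $\eps$ by Lemma \ref{l:key}(iii).

\paragraph{Part (iii).}
By (i), it is enough to exclude an optimal plan that chooses $A_h$. For such a plan, (ii) implies $X(A_h)=0$. With $\iota=r=1$, the function $D_h$ is then linear with slope $\gamma TA_h^{\gamma-1}$, so \eqref{e:euler} still holds. Also $Y_h^0(B)=TB^\gamma$ for $B\le A_h$. The bound \eqref{e:gain} thus holds with a zero first-order term, and $\eta_d/\eps$ has a positive limit.

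Suppose the plan chose less than $A_{h'}$ at some successor. Its consumption there would be $\hat C>C_{h'}$, and \eqref{e:cut} would hold there with $\hat C$ in place of $C_{h'}$. Since $u'(\hat C)<\lambda_{h'}$, a small cut at $h$ would bring a first-order gain, contradicting optimality.

Hence the plan chooses $A_{h'}$ at every successor. By induction it coincides with the market plan and never has diversion. This contradicts the hypothesis.\qed

\section{Proofs for elastic labour and two sectors}

\subsection{Proof of Proposition \ref{p:saving}}

Three facts follow directly from \eqref{e:theta}. The share $\vartheta$ does not rise when $A$ and $k$ both weakly fall. It is lower semicontinuous in $(A,L)$. And $(1-\vartheta)k$ is bounded, so $Y\le\bar xL$ for a constant $\bar x$.

Until it diverts, the market has no losses and follows $k_{t+1}=\beta\gamma zk_t^\gamma$ from $k_1=\beta\gamma y_0/L^*$. This recursion converges monotonically to $k_\infty=(\beta\gamma z)^{1/\ell}$. The market therefore diverts at some date if and only if $\max\{k_1,k_\infty\}>k_0$, which is \eqref{e:excess}.

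We treat planners (a) and (b) together, and planner (c) at the end.

\paragraph{A welfare identity.}
Put $\sigma=1/(1-\beta\gamma)$ and $\zeta=\gamma\sigma$, and define
\[
\pi(s,L)=\log(1-s)+\beta\zeta\log s+\ell\sigma\log L-\Upsilon(L).
\]
This is a sum of strictly concave functions of $s$ and of $L$, maximised at $(s^*,L^*)$. If $A^o\le A$ units of installed capacity are operated, define the period loss
\[
\mathcal L=\zeta\log\frac{A}{A^o}+\big[\pi(s^*,L^*)-\E\pi(s,L)\big]+\sigma\Big[\gamma\log\frac1{1-\vartheta}+q\log\frac1\rho\Big]\ge0.
\]
Income and capacity satisfy
\[
\log y_t=\log(zd_t)+\ell\log L_t+\gamma\log((1-\vartheta_t)A_t^o),\qquad
\log A_{t+1}=\log s_t+\log y_t.
\]
Substitute these equations repeatedly into lifetime utility and collect terms. The rearrangement is valid because finite disutility of work makes the positive parts summable. From the start of date 1, utility equals
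\begin{equation}\label{e:identity}
\zeta\log A_1+c_0-\E\sum_{t\ge1}\beta^{t-1}\mathcal L_t,
\end{equation}
where $c_0$ does not depend on the plan.

The planner's value at the start of a date is therefore $J(A)=\zeta\log A+c_0-\Omega(A)$, where $\Omega\ge0$ is the infimum of expected discounted losses. It satisfies
\begin{equation}\label{e:bellman}
J(A)=\sup_{A^o\le A,\;L}\big\{\E v(dY)-\Upsilon(L)\big\},\qquad
v(y)=\sup_s\big\{\log((1-s)y)+\beta J(sy)\big\}.
\end{equation}
For planner (a), $s$ ranges over $(0,1)$. For planner (b), $L$ lies in the range of $L(\cdot)$ and $s$ is the single rate with $L(s)=L$; we suppress the dependence of $v$ on $L$. Since capacity may be left idle, $J$ is nondecreasing. Hence $v$ is increasing and $v(y)-v(\rho y)\ge\log(1/\rho)$.

\paragraph{The loss $\Omega$ is nondecreasing.}
We first bound $J$. We have $J(A)\le\zeta\log A+c_0$, and $J$ is bounded above because $Y\le\bar xL$. Using $(s^*,L^*)$ and operating $\min\{A_t,k_0L^*\}$ at every date gives $\Omega(A)\le\zeta\max\{\log A,0\}+\text{constant}$. Thus $J(A)-\zeta\min\{\log A,0\}$ is bounded. It follows that
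\[
g(\eps)=\sup_A\big[J(A)-J(\ex^{-\eps}A)\big]
\]
is finite and nondecreasing in $\eps\ge0$.

Given any choice $(A^o,L)$ at $A$, choose $(\ex^{-\eps}A^o,L)$ at $\ex^{-\eps}A$. The diversion share does not rise. Hence output is at least $\ex^{-\gamma\eps}Y$, diversion is at most $\ex^{-\eps}X$, and the new loss probability $\tilde q$ is at most $q$. The objective in \eqref{e:bellman} falls by at most
\begin{equation}\label{e:mimic}
\gamma\eps+\beta g(\gamma\eps)-(q-\tilde q)\log(1/\rho).
\end{equation}
Thus $g(\eps)\le\gamma\eps+\beta g(\gamma\eps)$, and iteration gives $g(\eps)\le\zeta\eps$. So $J$ is continuous and $\Omega$ is nondecreasing.

Up to a constant, the date-0 objective is
\begin{equation}\label{e:date0}
\log(1-s_0)+\beta\zeta\log s_0-\beta\Omega(s_0y_0).
\end{equation}
It is continuous, tends to $-\infty$ at both ends of $(0,1)$, and decreases strictly for $s_0\ge\beta\gamma$. An optimum therefore exists, and none exceeds $\beta\gamma$. If \eqref{e:excess} fails, the market plan has zero loss, so $\beta\gamma$ is the only optimum.

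\paragraph{Strictness.}
The objective in \eqref{e:bellman} is continuous in $(A^o,L,\vartheta)$ and nonincreasing in $\vartheta$, so it is upper semicontinuous in $(A^o,L)$. It is at most $\zeta\log A+c_0-\mathcal L$, so its upper level sets are compact and the suprema are attained. Following maximisers at every date gives an optimal plan, because iterating \eqref{e:bellman} and using $\Omega\ge0$ bounds that plan's total loss by $\Omega$.

Suppose \eqref{e:excess} holds and $s_0=\beta\gamma$ is optimal. Follow the optimal plan, and let $t$ be the first date with $\mathcal L_t>0$. Before $t$ the path is deterministic and agrees with the market's, so $t$ is finite.

Multiply $s_0$ by $\exp(-\eps/\gamma^{t-1})$ and keep $(s^*,L^*)$ at dates $1,\dots,t-1$. The first two terms of \eqref{e:date0} fall by $O(\eps^2)$. There is still no diversion before $t$, and $A_t$ falls by the factor $\ex^{-\eps}$. To reach a contradiction, it suffices to show that
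\[
\Omega(\ex^{-\eps}A_t)\le\Omega(A_t)-c\eps\qquad\text{for some }c>0\text{ and all small }\eps.
\]
There are three cases.
\begin{itemize}
\item Some capacity is idle at $t$. Keep operated capacity and all other choices unchanged. The loss falls by $\zeta\eps$.
\item There is diversion at $t$. Use the choice behind \eqref{e:mimic}. Since $\gamma+\beta\gamma\zeta=\zeta$, the loss falls by at least $(q-\tilde q)\log(1/\rho)$. This is at least a positive multiple of $\eps$, because $\tilde q\le q(\ex^{-\eps}X)$ and $X>0$.
\item Neither holds, so $(s_t,L_t)\ne(s^*,L^*)$. Move $(s_t,L_t)$ a distance $\delta\eps$ towards $(s^*,L^*)$, along the increasing curve $L=L(s)$ for planner (b). This raises $\pi$ to first order. For a small fixed $\delta>0$, both $k_t$ and $A_{t+1}$ are still lower than before. So there is no diversion at $t$, and $\Omega(A_{t+1})$ does not rise.
\end{itemize}

\paragraph{Planner (c).}
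We show that this planner has the same value function as planner (a). It cannot do better: conditional on the outcomes of all public lotteries, its plan is available to planner (a).

Conversely, take the optimal plan of planner (a). Raising $L$ by the factor $\ex^\eps$ multiplies output by at least $\ex^{\ell\eps}$ and does not raise risk. Since the extra output could be consumed, optimality implies that, at every history,
\[
\omega:=\chi L^{1+\phi}/\ell-\E[1/(1-s)]\ge0.
\]
With probability $p$, raise the saving rate so that $1/(1-s)$ increases by $\omega/p$, and leave the extra capacity idle. Then \eqref{e:labour} holds, while labour and operated capacity are unchanged. The expected utility cost at that history is at most $p\log(1+\omega/p)$, which tends to zero with $p$. Choosing $p$ small enough at each history brings planner (c) arbitrarily close to $J$. Its date-0 problem is therefore \eqref{e:date0} with the function $\Omega$ of planner (a).\qed

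\subsection{Proof of Proposition \ref{p:charge}}\label{a:charge}

Let $s=s^*\ex^{-\eps}$ and write $L(s)=L^*\ex^{-n}$. Then
\[
n=\frac1{1+\phi}\log\frac{1-s}{1-s^*},\qquad n\le\nu\eps,\qquad n=\nu\eps+O(\eps^2).
\]

\paragraph{The value of the unregulated market.}
Put $\bar k=\bar A/L^*$. Let $x^*(k)$, $X^*(k)$ and $q^*(k)$ be output per unit of labour, diversion and the loss probability at $(A,L)=(kL^*,L^*)$. The market's values at the start of a date and at the investment stage satisfy
\[
J^*(k)=\E^*v^*(dx^*(k))-\Upsilon(L^*),\qquad
v^*(x)=\log((1-s^*)xL^*)+\beta J^*(s^*x).
\]
The domains $k\le\bar k$ and $x\le\bar k/s^*$ are invariant because $\bar k\ge k_\infty$.

Let $\underline\sigma=1-\beta\sigma\xi\bar A\log(1/\rho)$, which is positive under moderate risk. We claim that all chord slopes of $v^*$ against $\log x$ lie in $[\underline\sigma,\sigma]$.

Output and the diversion share are both nondecreasing in capacity. Hence $\log x^*$ has slopes in $[0,\gamma]$ against $\log k$. Also $X^*$ has slopes in $[0,1]$ against $A$, so $q^*$ has slopes in $[0,\xi\bar A]$ against $\log k$. If a function $v$ has the claimed property, the first equation above gives a function $J$ whose slopes against $\log k$ lie in
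\[
\big[-\sigma\xi\bar A\log(1/\rho),\ \zeta\big].
\]
The second equation then returns a function with slopes in $[\underline\sigma,1+\beta\zeta]=[\underline\sigma,\sigma]$.

This map is a contraction on functions at bounded distance from $\sigma\log x$. That class contains $v^*$ by \eqref{e:identity}, since $\vartheta$ is bounded away from one on the domain. Iterating from $\sigma\log x$ proves the claim. In particular, the slopes of $J^*$ are at most $\zeta$.

\paragraph{Part (i).}
Under the policy, date-1 capacity per unit of labour is $k_1\ex^{-(\alpha\eps-n)}\le k_1$. The regulated path of $k$ therefore stays in a compact subset of $(0,\bar k]$.

At any given $k$, the regulated economy has less capacity than the market. Its output per unit of labour and its diversion thus satisfy $x(k)\ge x^*(k)$ and $X(k)\le\ex^{-n}X^*(k)$. Write $\Delta q(k)=q^*(k)-q(X(k))\ge0$. The slope bounds give
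\begin{multline*}
\E\big[\log((1-s)\,d\,x(k)L(s))+\beta J^*(s\,d\,x(k))\big]-\Upsilon(L(s))\\
\ge J^*(k)+R+\underline\sigma\log(1/\rho)\,\Delta q(k),
\end{multline*}
where
\[
R=\log\frac{1-s}{1-s^*}-\beta\zeta\eps-n+\Upsilon(L^*)-\Upsilon(L(s)).
\]
Since $s^*/(1-s^*)=\beta\zeta$ and $L^*\Upsilon'(L^*)=\ell\sigma=1-(1-\beta)\zeta$, we have $R=-(1-\beta)\zeta n+O(\eps^2)$.

Sum the inequality with discounting along the regulated path $(k_t^\eps)$, and use $J^*(k_1^\eps)\ge J^*(k_1)-\zeta(\alpha\eps-n)$. Utility from date 1 onwards is at least
\[
J^*(k_1)-\zeta\alpha\eps+\underline\sigma\log(1/\rho)\,\E\sum_{t\ge1}\beta^{t-1}\Delta q(k_t^\eps)+O(\eps^2).
\]
Date-0 utility rises by $\beta\zeta\alpha\eps+O(\eps^2)$, which cancels the discounted second term. It remains to show that the sum is at least a positive multiple of $\eps$.

Let $t$ be the first date at which the market diverts. The regulated economy has weakly lower $k$, and hence no diversion, before $t$. So $k_t^\eps\to k_t>k_0$ as $\eps\to0$, and $X^*(k_t^\eps)$ is bounded away from zero. The bound $X\le\ex^{-n}X^*$ now gives $\Delta q(k_t^\eps)\ge c\eps$ for some $c>0$. All other terms of the sum are nonnegative.

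\paragraph{Part (ii).}
Put
\[
N=\frac1{b_0+\vartheta}+\frac{\ell}{1-\vartheta}-Ae(X).
\]
If $\xi(1-\rho)A(1+b_0)<1$, then $N>0$ for all $\vartheta$. The operating equilibrium is then unique and continuous, and where it has diversion,
\begin{equation}\label{e:dtheta}
N\,\mathrm d\vartheta=\ell\,\mathrm d\log k+Xe(X)\,\mathrm d\log A.
\end{equation}
It follows that, at fixed labour, output is nondecreasing in capacity wherever
\begin{equation}\label{e:monotone}
Ae(X)(b_0+\vartheta)\le1-\vartheta.
\end{equation}

Choose $\beta\psi<b_0$, so that $k_\infty<k_0$. Take $\xi$ small, and choose $y_0$ so that $k_1$ is slightly above $k_0$. Then \eqref{e:excess} holds, and risk is moderate by \eqref{e:monotone}. Moreover $\beta\gamma zk_1^\gamma<k_0$, so for small $\eps$ diversion occurs only at date 1.

By \eqref{e:identity} and \eqref{e:date0}, all effects of the policy are of second order except those through $\vartheta$ and $X$ at date 1. At $\eps=0$, equation \eqref{e:dtheta} gives
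\[
\frac{\mathrm d\vartheta}{\mathrm d\eps}=\frac{\ell(\nu-\alpha)-\alpha Xe(X)}{N},\qquad
\frac{\mathrm dX}{\mathrm d\eps}=A\frac{\mathrm d\vartheta}{\mathrm d\eps}-\alpha X.
\]
As $k_1\downarrow k_0$, we have $X\to0$, and both derivatives have positive limits. For $k_1$ close to $k_0$, the policy therefore lowers welfare to first order.

Finally, $\nu\le1$ is equivalent to $\beta\gamma\le(1+\phi)/(2+\phi)$.\qed

\paragraph{Pinter's illustration.}
Its no-loss steady state has $A=1$ and $\vartheta=0.1$, so $\bar A=0.9^{-\gamma/\ell}\simeq1.06$. Hence
\[
\beta\xi\bar A\log(1/\rho)\simeq0.12<0.65\simeq1-\beta\gamma.
\]
On $(0,\bar A]$ we have $Ae(X)\le\xi(1-\rho)\bar A<0.11$, so $N>0$. The diversion share at $\bar A$, and hence at all smaller capacities, is below $0.11$ (Pinter, 2026, Appendix E.4). Thus \eqref{e:monotone} holds and risk is moderate.

\subsection{Proof of Proposition \ref{p:two}}

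We use two facts from Pinter (2026, Appendix C.1). First, at fixed retention $m$, the market-clearing allocation is continuous in $m$ and is the unique maximiser of
\[
\mathcal Y(a_1,a_2)+\frac1m\sum_if_i(A_i-a_i),\qquad0\le a_i\le A_i,
\]
where $\mathcal Y$ is final output at the equilibrium allocation of labour. Comparing the maximisers for two values of $m$ shows that output is nondecreasing in $m$. Second, on a smooth branch, the response of $X$ to capacity is its fixed-risk response divided by $1-\Gamma$.

Hold retention at $m(X^*)$. For $\theta$ slightly below one, set $a_i(\theta)=\theta^{1/\gamma_i}a_i$. With unchanged employment, both sectoral outputs and final output are multiplied by $\theta$. Markets clear at unchanged goods prices and at $\theta$ times the old wage. The marginal profit from useful services in sector $i$ is multiplied by $\theta^{1-1/\gamma_i}>1$.

Agents therefore choose $a_i(\theta)$ at the capacities
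\[
A_i(\theta)=\begin{cases}
a_i(\theta)+\theta^{(1-\gamma_i)/\gamma_i}S_i-b_{0i},&b_i>0,\\
a_i(\theta),&b_i=0,
\end{cases}
\]
where $S_i=b_{0i}+b_i$. Both capacities are strictly lower than before, and so is total diversion.

Let $\omega_i$ be sector $i$'s share of final expenditure, and put $r_i=\gamma_i/(1-\ell)$. By the owners' first-order conditions, the marginal utility cost of capacity in sector $i$ is $\beta\mu_i$. Here $\mu_i=\omega_i\gamma_i/[a_i+(1-r_i)S_i]$ if the sector diverts, and $\mu_i=\omega_i\gamma_i/a_i$ otherwise. Welfare at fixed risk therefore satisfies
\[
\frac{\mathrm dW^0}{\mathrm d\theta}\Big|_{\theta=1}=\beta\Big[1-\sum_i\mu_iA_i'(1)\Big]
=-\beta\sum_{i:\,b_i>0}\omega_i\frac{(r_i-\gamma_i)S_i}{a_i+(1-r_i)S_i}<0.
\]

At the new capacities, the conjecture $X^*$ produces diversion below $X^*$, while the conjecture zero produces nonnegative diversion. By continuity, there is an operating equilibrium with $X\le X^*$. Every such equilibrium has retention at least $m(X^*)$, and hence output at least $\theta Y^*$ and no more risk. Its welfare is at least $W^0(\theta)>W^*$.

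If $\Gamma<1$, the second fact shows that the smooth branch has $X\le X^*$ along this cut. Hence $\sum_iW_{A_i}A_i'(1)\le(W^0)'(1)<0$. Since both $A_i'(1)$ are positive, at least one $W_{A_i}$ is negative.\qed

\end{document}
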